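\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Polynomial Volume Growth in Geodesic Spaces\\
of Nonnegative Coarse Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study geodesic metric measure spaces carrying a reversible random walk of
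nonnegative coarse Ricci curvature in the sense of Ollivier. Assuming bounded
geometry only at the scale of one step, we prove that the volume of balls
grows polynomially about every point. This settles the growth form of
Ollivier's Problem~L for such spaces; the existing proofs concern graphs with
the combinatorial distance. In particular, a complete manifold with Ricci
curvature bounded below has polynomial growth as soon as its heat flow is
nonexpanding for the $1$-Wasserstein distance at a single time. We also prove
coarse versions of the theorems of Milnor and of Cheeger and Gromoll on
fundamental groups, and a version for almost nonnegative curvature.
\end{abstract}

\section{Introduction}

By Bishop's theorem, balls in a complete manifold of nonnegative Ricci
curvature have polynomially growing volume. Milnor \cite{Milnor} deduced that
finitely generated subgroups of the fundamental group have polynomial growth.
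Cheeger and Gromoll \cite{CG} proved that the fundamental group is virtually
abelian when the manifold is closed.

Ollivier \cite{Ollivier} defined Ricci curvature for any metric space
$(\cX,d)$ equipped with a random walk, that is, a family of probability
measures $(P_x)_{x\in\cX}$. The \emph{coarse Ricci curvature is at least $-K$}
if
\begin{equation}\label{eq:curv}
 W_1(P_x,P_y)\le(1+K)\,d(x,y)\qquad\text{for all }x,y\in\cX,
\end{equation}
where $W_1$ is the $1$-Wasserstein distance. In the basic example $P_x$ is
uniform on a ball of fixed radius. Nonnegative curvature then says that balls
are no farther apart than their centers. The condition involves one scale
only. Ollivier asked for a counterpart of the Bishop--Gromov comparison in
this setting. Following the recent literature, we take the question in its
growth form.

\begin{problem}[\cite{Survey}, Problem~L]\label{prob:L}
Does nonnegative coarse Ricci curvature, together with bounded geometry at the
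scale of the walk, force polynomial volume growth?
\end{problem}

The answer is now known for graphs of maximum degree $\Delta$ with the
combinatorial distance. Salez \cite{Salez} ruled out expanders. Brena,
Hutchcroft, and M\"unch \cite{BHM} obtained polynomial growth for transitive
graphs, and Zhou \cite{Zhou} obtained subexponential growth in general.
Polynomial growth was then proved by Bai, Cheng, and Hua \cite{BCH} and by
Ding, Liu, and Zhou \cite{DLZ}. Zhao \cite{Zhao} found the sharp exponent
$\lfloor\Delta/2\rfloor$. A proof for reversible Markov chains by Brena,
Hutchcroft, and M\"unch is reported in \cite{DLZ}; we have not seen it.

The arguments of \cite{BCH,DLZ,Zhao} count geodesics. They use that distances
are integers and that each neighbor has definite mass, so that discarding a
branch changes the Laplacian of a distance function by at least $1/\Delta$.
There is no such gap on a manifold, or even on a graph with real edge lengths.
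We give a different argument, which applies to general geodesic spaces.

We use the following setting. The space $(\cX,d)$ is proper and
\emph{$1$-geodesic} \cite{Ollivier}: any two points $x,y$ are joined by a chain
$x=x_0,\dots,x_j=y$ with $d(x_i,x_{i+1})\le1$ and
$\sum_i d(x_i,x_{i+1})=d(x,y)$. We call it a geodesic chain. Let $\pi$ be a
Radon measure of full support, let $B(x,r)$ be the closed ball, and put
\[
 V(x,r)=\pi(B(x,r)),\qquad v(x)=V(x,1),\qquad
 v^*=\sup_x v(x),\qquad v_*=\inf_x v(x).
\]
For $\Lambda\ge1$, a random walk is \emph{$\Lambda$-regular} if
$P_x(dy)=p(x,y)\pi(dy)$ for a symmetric Borel function $p$ such that, for all
$x,y$,
\begin{equation}\label{eq:regular}
 \frac{\mathbf 1_{\{d(x,y)\le4\}}}{\Lambda v(x)}\le p(x,y)\le\frac{\Lambda}{v(x)},
 \qquad
 \int e^{d(x,z)^2/\Lambda^2}P_x(dz)\le2 .
\end{equation}
The numbers $1$ and $4$ merely fix the scale. Ball walks, heat kernels, and
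powers of lazy walks on graphs are treated in Section~\ref{sec:applications}.

\begin{theorem}\label{thm:main}
For every $\Lambda$ there is an $N=N(\Lambda)$ with the following property. Let
$P$ be a $\Lambda$-regular walk on a proper $1$-geodesic space with
$v^*<\infty$, and let $x\in\cX$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item If the coarse Ricci curvature is nonnegative, then
 \[
  V(x,R)\le v(x)\left(\frac{2Rv^*}{v(x)}\right)^{N}
  \qquad\text{for all }R\ge1 .
 \]
 \item If it is at least $-K$, where $0<K\le1$, and $v_*>0$, then
 \[
  V(x,R)\le v(x)\left(\frac{2Rv^*}{v_*}\right)^{N}
  \qquad\text{for }1\le R\le K^{-1/2}.
 \]
\end{enumerate}
\end{theorem}

For periodic spaces the conclusion can be strengthened to that of the
Cheeger--Gromoll theorem.

\begin{theorem}\label{thm:abelian}
Let $P$ be a $\Lambda$-regular walk of nonnegative coarse Ricci curvature on a
proper $1$-geodesic space. If a group $\Gamma$ acts properly discontinuously
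and cocompactly by isometries preserving $\pi$ and $p$, then $\Gamma$ is
virtually abelian.
\end{theorem}

Neither the geodesic hypothesis nor the bound on $v^*$ can be dropped from
Theorem~\ref{thm:main}. A translation-invariant walk on $\R$ has nonnegative
curvature for every translation-invariant metric. With
$d(x,y)=\log(1+|x-y|)$ and Lebesgue measure, only the geodesic hypothesis
fails. With the usual metric and the ball walk of the measure $e^x\,dx$, only
the condition $v^*<\infty$ fails. Both spaces have exponential growth.

In the corollary below, a \emph{standard walk} on a complete connected
Riemannian manifold is either the heat kernel at a time $\tau>0$ or the
normalized volume on balls of radius $\sqrt\tau$. The constant $b\ge0$ may be
arbitrarily large.

\begin{corollary}\label{cor:manifold}
Let $M$ be a complete connected $n$-manifold with $\Ric\ge-b$, and fix $\tau>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
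 \item Suppose that a standard walk on $M$ has nonnegative coarse Ricci
 curvature. For the ball walk, suppose also that $\inf_x\vol B(x,1)>0$. Then
 $\vol B(x,R)=O(R^N)$ as $R\to\infty$, where $N=N(n,b\tau)$.
 \item If a standard walk on the universal cover has nonnegative coarse Ricci
 curvature, then every finitely generated subgroup of $\pi_1(M)$ is virtually
 nilpotent. If $M$ is also closed, then $\pi_1(M)$ is virtually abelian.
 \item There is an $\eps=\eps(n,b,\tau,D)>0$ such that $\pi_1(M)$ is virtually
 nilpotent whenever $\operatorname{diam}M\le D$ and a standard walk on the
 universal cover has coarse Ricci curvature at least $-\eps$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:graph}
Let $G$ be a connected graph of maximum degree $\Delta$ with edge lengths in
$[a,1]$, where $a>0$. Suppose that the simple random walk with idleness
$\alpha\in(0,1)$ has nonnegative coarse Ricci curvature for the length metric.
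Then every ball of radius $R\ge1$ has at most $(2R)^N$ vertices, where
$N=N(\Delta,a,\alpha)$.
\end{corollary}

\begin{remark}
The heat kernel has nonnegative coarse curvature at \emph{all} times if and
only if $\Ric\ge0$ \cite{vRS}. The hypothesis at one time is much weaker. It
holds on $\R^m\times Y$ for every closed connected manifold $Y$ once $\tau$ is
large. Indeed, the heat semigroup of $Y$ satisfies
$\|\nabla P_\tau g\|_\infty^2\le Ce^{-c\tau}\int|\nabla g|^2$ for $\tau\ge1$, and
its kernel converges uniformly to a positive constant. Hence
$|\nabla P_\tau g|^2\le P_\tau|\nabla g|^2$ for large $\tau$, and this
inequality passes to the product.
\end{remark}

Section~\ref{sec:prelim} collects elementary bounds on densities and entropy.
Section~\ref{sec:coupling} constructs a coupling and shows that two
independent walks with a common starting point are within distance
$O(\sqrt t)$ at time $t$. Section~\ref{sec:volume} bounds the volume of a ball
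in terms of the displacement of the walk from its center.
Section~\ref{sec:entropy} bounds displacement by entropy production, and
entropy by volume. These estimates close up and force the entropy to be
logarithmic, which proves Theorem~\ref{thm:main}. Section~\ref{sec:groups}
proves Theorem~\ref{thm:abelian}. Section~\ref{sec:applications} derives the
corollaries and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

For probability measures $\mu,\nu$ with finite first moments,
\[
 W_1(\mu,\nu)=\min\E\,d(U,Y)=\sup_f\left(\int f\,d\mu-\int f\,d\nu\right),
\]
where the minimum is over couplings $(U,Y)$ and the supremum is over
$1$-Lipschitz functions. We write $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$,
and $\KL(\mu\|\nu)$ for relative entropy. We use the data processing
inequality and the Gibbs inequality
\begin{equation}\label{eq:gibbs}
 \int F\,d\mu\le\KL(\mu\|\nu)+\log\int e^F\,d\nu .
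\end{equation}

Throughout Sections~\ref{sec:prelim}--\ref{sec:entropy}, $P$ is a
$\Lambda$-regular walk satisfying \eqref{eq:curv} with $0\le K\le1$. The
letters $c,C$ denote positive constants that depend only on $\Lambda$ and may
change from line to line. Let $p_j$ be the density of $P^j$.

\begin{lemma}[Density bounds]\label{lem:density}
If $d(x,y)\le3$, then $v(y)\le\Lambda v(x)$. For every integer $j\ge1$,
\[
 p_j(x,y)\ge\frac{\Lambda^{-2j}}{v(x)}\quad\text{if }d(x,y)\le j,
 \qquad\text{and hence}\qquad V(x,j)\le\Lambda^{2j}v(x).
\]
\end{lemma}

\begin{proof}
Integrating the lower bound in \eqref{eq:regular} gives
$V(x,4)\le\Lambda v(x)$, which implies the first claim. If $d(x,y)\le j$, a
geodesic chain contains points $x=x_0,\dots,x_j=y$, possibly repeated, with
consecutive distances at most $2$. For $y_i\in B(x_i,1)$ we have
$d(y_i,y_{i+1})\le4$, and so $p(y_i,y_{i+1})\ge1/(\Lambda^2v(x_i))$. Multiply
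these bounds and integrate over $y_1,\dots,y_{j-1}$.
\end{proof}

We work with a mixture of two step lengths. Put
\[
 r_0=\lceil16\Lambda^2\rceil,\qquad k=r_0+2,\qquad
 Q=\tfrac12(P+P^k),\qquad K'=(1+K)^k-1.
\]
Then $K\le K'\le2^kK$, and $W_1(Q_x,Q_y)\le(1+K')d(x,y)$. Call an integer
$t\ge1$ \emph{admissible} if $tK'\le1$. When $K=0$, every $t$ is admissible.
For admissible $t$,
\begin{equation}\label{eq:lip}
 W_1(Q^t_x,Q^t_y)\le e\,d(x,y).
\end{equation}
The density $q_t$ of $Q^t$ is symmetric and satisfies
$q_t(x,y)\le\Lambda/v(x)$. Also $q_1\ge p/2$, and the step lengths of $Q$ are
sub-Gaussian: $\int e^{d(x,y)^2/C}Q_x(dy)\le2$.

From now on $(X_t)$ is the Markov chain with kernel $Q$, and $\E_x$ refers to
the start $X_0=x$. For $t\ge1$, define the entropy
\[
 H_t(x)=-\E_x\log q_t(x,X_t).
\]

\begin{lemma}[Entropy bounds]\label{lem:entropy}
For all $x,z\in\cX$ and $t\ge1$,
\begin{equation}\label{eq:ent-vol}
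 H_t(x)\le\E_x\bigl[\log V(z,d(z,X_t)+1)+2\log(d(z,X_t)+2)\bigr].
\end{equation}
Moreover, $H_t(x)$ is nondecreasing in $t$, and
\begin{equation}\label{eq:apriori}
 \log v(x)-C\le H_t(x)\le\log v(x)+Ct .
\end{equation}
If $0<v_*\le v^*<\infty$, then for all $s\ge0$,
\begin{equation}\label{eq:subadd}
 H_{s+t}(x)-H_{s+1}(x)\le\sup_y\bigl(H_t(y)-H_1(y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $w(y)=1/(j(j+1)V(z,j))$, where $j=\lfloor d(z,y)\rfloor+1$. Then
$\int w\,d\pi\le1$, so Jensen's inequality gives $H_t(x)\le-\E_x\log w(X_t)$.
This proves \eqref{eq:ent-vol}. Taking $z=x$ and using Lemma~\ref{lem:density}
gives the upper bound in \eqref{eq:apriori}. The lower bound follows from
$q_t\le\Lambda/v(x)$. Monotonicity follows from Jensen's inequality, since $Q$
preserves $\pi$. Finally,
\[
 H_{s+t}(x)-\E_xH_t(X_s)=\E_x\KL(Q^t_{X_s}\|Q^{s+t}_x),
\]
and the right side is nonincreasing in $t$ by data processing. Comparing with
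$t=1$ gives \eqref{eq:subadd}.
\end{proof}

\section{The coupling step}\label{sec:coupling}

An optimal coupling may keep two walkers at a constant distance, as
translation does in a normed space. We need one under which the distance
fluctuates. On a graph, one walker can step exactly toward the other. In a
continuous space such a step has probability zero. We instead exchange partners
between the two parts of the mixture $Q$.

\begin{lemma}[Exchange of partners]\label{lem:swap}
There is a $c_0=c_0(\Lambda)\in(0,1)$ such that the following holds. If
$R=d(x,y)\ge1$ and $KR\le1/2$, then $Q_x$ and $Q_y$ have a coupling whose
distance $D$ satisfies
\[
 \E D\le(1+K')R,\qquad \E(R-D)_+\ge c_0 .
\]
\end{lemma}

\begin{proof}
Choose $w$ on a geodesic chain from $x$ to $y$ with $1\le d(x,w)\le2$. Gluing
two optimal couplings gives a triple $(U,W,Y)$ with marginals $P_x,P_w,P_y$ and
\[
 \E\,d(U,W)\le(1+K)d(x,w),\qquad \E\,d(W,Y)\le(1+K)d(w,y).
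\]
In particular, $\E[R-d(W,Y)]\ge1-KR\ge1/2$. Let $\mathcal A$ be the event
$d(w,W)\le r_0$. Steps of $P$ have second moment at most $\Lambda^2$, and
$|R-d(W,Y)|\le2+d(w,W)+d(y,Y)$. By the Cauchy--Schwarz and Chebyshev
inequalities, the complement of $\mathcal A$ contributes at most
$4\Lambda\cdot\Lambda/r_0\le1/4$ to the expectation. Thus
\begin{equation}\label{eq:gain}
 \E\bigl[(R-d(W,Y))\mathbf 1_{\mathcal A}\bigr]\ge\tfrac14 .
\end{equation}

Let $\alpha$ be the law of $(U,Y)$, and let $\beta$ be an optimal coupling of
$P^k_x$ and $P^k_y$. Given $(U,W,Y)$, draw $Y'$ from the conditional law of the
second coordinate of $\beta$ given that the first equals $W$. For a pair of
random points $A,B$, let $[A,B]$ be their joint law restricted to $\mathcal A$.
Put $\eta=\Lambda^{-2k-2}$. By Lemma~\ref{lem:density}, the restriction of
$\eta P_w$ to $B(w,r_0)$ is at most $P^k_x$. Hence $\eta[W,Y']\le\beta$, and
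clearly $[U,Y]\le\alpha$. It follows that
\[
 \frac{\alpha+\beta}2+\frac\eta2\bigl([W,Y]+[U,Y']-[U,Y]-[W,Y']\bigr)
\]
is a nonnegative measure with marginals $Q_x$ and $Q_y$.

Both $d(U,Y)$ and $d(W,Y)+d(U,Y')-d(W,Y')$ are at most $d(U,W)+d(W,Y)$. The
cost of this coupling is therefore at most
\[
 \tfrac12\E[d(U,W)+d(W,Y)]+\tfrac12W_1(P^k_x,P^k_y)\le(1+K')R .
\]
The coupling dominates $\frac\eta2[W,Y]$, so \eqref{eq:gain} gives the second
claim with $c_0=\eta/8$.
\end{proof}

The next estimate is well known for graphs; see M\"unch and Salez \cite{MS}.

\begin{lemma}[Total variation decay]\label{lem:TV}
For admissible $t$ and all $x,y$,
\[
 \|Q^t_x-Q^t_y\|_{\TV}\le\frac{C(1+d(x,y))}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
Put $L=c_0\sqrt t/3$. We may assume $L\ge1$. For a large constant $A$, define
\[
 \psi(r)=2(1-e^{-r/L}),\qquad \varphi(r)=\psi(r)+\frac AL\mathbf 1_{\{r>0\}} .
\]
We claim that, if $0<R=d(x,y)\le L$, some coupling of $Q_x,Q_y$ has distance
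$D$ with
\begin{equation}\label{eq:super}
 \E\varphi(D)\le\varphi(R)-1/t .
\end{equation}
For $R\ge1$, use Lemma~\ref{lem:swap}, which applies since $KR\le L/t\le1/2$.
The function $\psi$ is concave, with $\psi''\le-1/(2L^2)$ on $[0,L]$. Hence
\[
 \psi(D)\le\psi(R)+\psi'(R)(D-R)-\frac{(R-D)_+^2}{4L^2}.
\]
As $0\le R\psi'(R)\le1$, this gives
$\E\psi(D)\le\psi(R)+K'-c_0^2/(4L^2)\le\psi(R)-1/t$.

For $R<1$, the measures $Q_x$ and $Q_y$ have common mass at least
$1/(2\Lambda^2)$ on $B(x,1)$. A maximal coupling has $\E D\le C$, so
\[
 \E\varphi(D)\le\frac CL+\left(1-\frac1{2\Lambda^2}\right)\frac AL
 \le\frac{A-1}{L}
\]
when $A$ is large. Since $L\le t$, this proves \eqref{eq:super}.

Let $u:\cX\to[0,1]$ be Borel. By induction on $s=0,\dots,t$,
\[
 Q^su(x)-Q^su(y)\le\varphi(d(x,y))+1-s/t\qquad\text{for all }x,y.
\]
Indeed, this is trivial when $x=y$, and when $d(x,y)>L$ because
$\varphi(L)\ge1$. In the remaining case the induction step is
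\eqref{eq:super}. Now take $s=t$ and use $\varphi(r)\le(A+2r)/L$.
\end{proof}

A single walk may travel at linear speed, as the example $e^x\,dx$ shows.
Its law nevertheless has diffusive width.

\begin{proposition}[Diffusive spread]\label{prop:spread}
There is a $C_1=C_1(\Lambda)$ such that, if $(X_s)$ and $(X'_s)$ are independent
walks from the same point and $t$ is admissible, then
\[
 \E\exp\left(\frac{d(X_t,X'_t)^2}{C_1t}\right)\le2 .
\]
\end{proposition}

\begin{proof}
Put $g_u(y,y')=\iint d(z,z')\,Q^u_y(dz)Q^u_{y'}(dz')$ and
$D_s=\E g_{t-s}(X_s,X_s)$. Then $D_0=\E\,d(X_t,X'_t)$ and $D_t=0$. Fix $s<t$ and
put $u=t-s-1$. Given $X_s$, let $Y,Y'$ be independent with law $Q_{X_s}$, and
let $\sigma=Q^u_Y-Q^u_{Y'}$. Then
\[
 D_s-D_{s+1}
 =\E\left[g_u(Y,Y')-\tfrac12g_u(Y,Y)-\tfrac12g_u(Y',Y')\right]
 =-\tfrac12\E\iint d(z,z')\,\sigma(dz')\sigma(dz).
\]
By \eqref{eq:lip}, the inner integral has absolute value at most $e\,d(Y,Y')$
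for every $z$. By Lemma~\ref{lem:TV}, the total mass of $|\sigma|$ is at most
$C(1+d(Y,Y'))/\sqrt{u+1}$; this is trivial for $u=0$. Hence
$D_s-D_{s+1}\le C/\sqrt{t-s}$, and summation gives $D_0\le C\sqrt t$.

The tail bound follows from the usual martingale argument; compare
\cite{Ollivier}. The process $g_{t-s}(X_s,X'_s)$ is a martingale from $D_0$ to
$d(X_t,X'_t)$. Each $g_u$ with $u\le t$ is $e$-Lipschitz in both variables, and
the steps of $Q$ are sub-Gaussian. The martingale differences $\xi_s$ therefore
satisfy $\E[e^{\lambda\xi_s}\mid\text{past}]\le e^{C\lambda^2}$ for all real
$\lambda$. Thus $d(X_t,X'_t)-D_0$ is sub-Gaussian with variance proxy $Ct$.
Together with $D_0\le C\sqrt t$, this proves the claim.
\end{proof}

\section{Volume and displacement}\label{sec:volume}

For $z\in\cX$ and $t\ge1$, put
\[
 m_t(z)=\Bigl(t+\E_z\max_{0\le u\le t}d(z,X_u)^2\Bigr)^{1/2}.
\]
We replace the distance from $z$ by a function that satisfies a Laplacian
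comparison. The construction is a discounted version of the extremal Lipschitz
extensions of Hua and M\"unch \cite{HM} and M\"unch \cite{Muench}. The resulting
estimate plays the role that M\"unch's isoperimetric inequality plays in
\cite{BHM}.

\begin{lemma}[Volume comparison at one scale]\label{lem:onescale}
Let $t$ be admissible, and write $m=m_t(z)$. For every $R\ge5m$,
\[
 V(z,R)\le V(z,5m)\exp(CR^2/t).
\]
\end{lemma}

\begin{proof}
Put $B=B(z,2m)$ and $\theta=(1+1/t)^{-1}$. The $1$-Lipschitz functions $f$ for
which $f-d(z,\cdot)$ is bounded form a complete metric space under the uniform
distance. The map
\[
 (\mathcal Tf)(x)=\min_{y\in B}\bigl(\theta Qf(y)+d(x,y)\bigr)
\]
is a $\theta$-contraction of this space. Let $f$ be its fixed point. Since
$\theta(1+K')\le1$, the function $\theta Qf$ is $1$-Lipschitz. Hence
$f\ge\theta Qf$, with equality on $B$. Equivalently,
\begin{equation}\label{eq:laplace}
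 Qf-f\le f/t\quad\text{on }\cX,\qquad\text{with equality on }B.
\end{equation}

We first bound $f(z)$. Start the walk at $z$, and let $\zeta$ be the minimum of
$t$ and the first exit time from $B$. By Markov's inequality, $\zeta=t$ with
probability at least $3/4$. Since $\theta^t\le1/2$, we have
$\E\theta^\zeta\le5/8$. The process $\theta^sf(X_s)$ stopped at $\zeta$ is a
martingale, so
\[
 f(z)=\E[\theta^\zeta f(X_\zeta)]\le f(z)\,\E\theta^\zeta+m .
\]
Thus $f(z)\le3m$. Put $a_0=f(z)-2m$ and $a_1=f(z)+R+1$. The minimum of $f$ is
attained on $B$, so $f\ge a_0$. Also $a_1\le2R$ and $a_1-a_0\le2R$. Let
$W(a)=\pi(\{f<a\})$. It is finite, and $W(a_1)\ge V(z,R)$.

Next let $x\notin B(z,5m)$, and let $y\in B$ attain the minimum defining
$f(x)$. Since $d(x,y)>3$, a geodesic chain from $x$ to $y$ contains a point
$x'$ with $2\le d(x,x')\le3$. Then $f(x')\le f(x)-2$, so $f\le f(x)-1$ on
$B(x',1)$. By \eqref{eq:regular} and Lemma~\ref{lem:density},
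\begin{equation}\label{eq:descent}
 Q_x(\{f\le f(x)-1\})\ge\frac1{2\Lambda^2}.
\end{equation}

For $a_0\le a\le a_1$, test \eqref{eq:laplace} against the compactly supported
function $\chi=(a-f)_+$. By the symmetry of $q_1$,
\[
 \int\chi\,(Qf-f)\,d\pi
 =\frac12\iint(\chi(x)-\chi(y))(f(y)-f(x))\,q_1(x,y)\,\pi(dy)\pi(dx).
\]
The product of differences is nonnegative. It is at least $1$ when $f(x)<a$ and
$f(y)\le f(x)-1$. By \eqref{eq:descent}, the right side is therefore at least
$c(W(a)-V(z,5m))$. By \eqref{eq:laplace}, the left side is at most
$(2R/t)\int\chi\,d\pi$. Hence
\[
 W(a)\le V(z,5m)+\frac{CR}t\int_{a_0}^aW(a')\,da' .
\]
Gr\"onwall's inequality gives $W(a_1)\le V(z,5m)\exp(CR^2/t)$.
\end{proof}

Call $t$ \emph{dyadic} if $t\in\{1,2,4,\dots\}$. For dyadic $t$, define
\[
 S_t(z)=\sum_{u\le t,\ u\text{ dyadic}}\frac{m_u(z)^2}{u}.
\]

\begin{corollary}\label{cor:allscales}
For dyadic admissible $t$, all $z$, and all $R>0$,
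\[
 \log V(z,R)\le\log v(z)+CS_t(z)+CR^2/t .
\]
\end{corollary}

\begin{proof}
We have $m_1(z)\le C$, so $V(z,5m_1(z))\le Cv(z)$. Apply
Lemma~\ref{lem:onescale} at each dyadic time $u<t$ with outer radius
$5m_{2u}(z)$. This gives $\log V(z,5m_t(z))\le\log v(z)+CS_t(z)$. If
$R>5m_t(z)$, apply the lemma once more at time $t$.
\end{proof}

\section{Entropy and polynomial growth}\label{sec:entropy}

Fix a starting point $o$, and abbreviate $\E=\E_o$ and $H_t=H_t(o)$. For a
stationary reversible walk, the past and the future are independent walks from
the present position. Proposition~\ref{prop:spread} would then bound the
displacement. Our walk is not stationary, but the error in this description is
exactly an entropy increment. Entropy was used earlier for nonnegatively curved
graphs in \cite{Salez,Zhou}.

\begin{lemma}[Displacement and entropy production]\label{lem:displacement}
For $s\ge1$ and dyadic admissible $t$,
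\[
 \E\max_{0\le u\le t}d(X_s,X_{s+u})^2\le Ct\,(1+H_{s+t}-H_s).
\]
\end{lemma}

\begin{proof}
Write $h_a=q_a(o,\cdot)$. Let $a\ge1$, and let $b$ be admissible. The triple
$(X_a,X_{a+b},X_{a+2b})$ has density $h_a(x)q_b(x,y)q_b(y,z)$. Compare it with
the probability density $h_{a+b}(y)q_b(y,x)q_b(y,z)$. Since $q_b$ is symmetric,
the relative entropy is
\[
 \E\log h_a(X_a)-\E\log h_{a+b}(X_{a+b})=H_{a+b}-H_a .
\]
Under the second density, $x$ and $z$ are the ends of two independent walks
from $y$. Proposition~\ref{prop:spread} and \eqref{eq:gibbs} give, for every
$j\ge0$,
\begin{equation}\label{eq:excess}
 \E\left(\frac{d(X_a,X_{a+2b})^2}{C_1b}-j\right)_+
 \le H_{a+b}-H_a+\log(1+2e^{-j})\le H_{a+2b}-H_a+2e^{-j}.
\end{equation}

Let $t=2^n$ and $I=H_{s+t}-H_s$. For $0\le j<n$, divide $[s,s+t]$ into $2^j$
equal intervals. Let $D_j$ be the largest distance between the positions of the
walk at the two ends of such an interval. Summing \eqref{eq:excess} over the
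intervals gives
\[
 \E D_j^2\le C_12^{-j}t\,(j+I+2).
\]
Let $D_n$ be the largest single step in $[s,s+t]$, so that $\E D_n^2\le Ct$.
Expanding $u$ in binary shows that
$\max_ud(X_s,X_{s+u})\le D_0+\dots+D_n$. The triangle inequality in $L^2$
finishes the proof.
\end{proof}

\begin{proposition}[Entropy recursion]\label{prop:recursion}
If $T$ is dyadic and $2T$ is admissible, then
\[
 H_T\le\log v^*+C\log(2T)+\tfrac18(H_{3T}-H_T).
\]
\end{proposition}

\begin{proof}
Let $t\le T$ be dyadic, and let $T\le s<2T$. Apply \eqref{eq:ent-vol} at time
$s$, taking for $z$ an independent copy $X'_s$ of $X_s$. Bound the volume by
Corollary~\ref{cor:allscales}, and use $\E\,d(X_s,X'_s)^2\le CT$ from
Proposition~\ref{prop:spread}. This yields
\begin{equation}\label{eq:step}
 H_T\le H_s\le\log v^*+C\,\E S_t(X_s)+CT/t+C\log(2T).
\end{equation}
By the Markov property and Lemma~\ref{lem:displacement},
$\E\,m_u(X_s)^2/u\le C(1+H_{s+u}-H_s)$ for dyadic $u\le t$. Since the entropy
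is nondecreasing,
\[
 \frac1T\sum_{s=T}^{2T-1}(H_{s+u}-H_s)\le\frac uT(H_{3T}-H_T).
\]
Averaging \eqref{eq:step} over $s$, we obtain
\[
 H_T\le\log v^*+C\log(2T)+C\frac Tt+C_2\frac tT(H_{3T}-H_T),
\]
with $C_2=C_2(\Lambda)\ge1$. Let $J$ be the least dyadic integer with
$J\ge8C_2$. If $T\ge J$, take $t=T/J$. If $T<J$, the claim follows from
\eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for dyadic admissible $T=2^n$,
\begin{equation}\label{eq:S}
 S_T(o)\le C\bigl(\log(2T)+H_T-H_1\bigr).
\end{equation}
Put $y_j^2=2^{-j}\E\max_{u\le2^j}d(o,X_u)^2$ and $I_j=H_{2^{j+1}}-H_{2^j}$.
Lemma~\ref{lem:displacement} with $s=t=2^j$ gives
$y_{j+1}\le y_j/\sqrt2+C\sqrt{1+I_j}$ for $j<n$. Hence
$y_{j+1}^2\le\frac34y_j^2+C(1+I_j)$. Summing over $j<n$ and using $y_0\le C$
proves \eqref{eq:S}. By Corollary~\ref{cor:allscales},
\begin{equation}\label{eq:final}
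 \log\frac{V(o,R)}{v(o)}\le C\left(\log(2T)+H_T-H_1+\frac{R^2}T\right).
\end{equation}

For part~(a), put $a_T=H_T-\log v^*$. Every time is admissible, and
$H_{3T}\le H_{4T}$. Proposition~\ref{prop:recursion} therefore gives
\[
 a_T\le C\log(2T)+\tfrac19a_{4T}
\]
for all dyadic $T$. Iterate this inequality $j$ times. By \eqref{eq:apriori},
the remainder $9^{-j}a_{4^jT}$ is at most $C(4/9)^jT$, which tends to zero. Thus
$a_T\le C\log(2T)$. With the lower bound in \eqref{eq:apriori}, we get
\begin{equation}\label{eq:logentropy}
 H_T-H_1\le C\log(2T)+\log\frac{v^*}{v(o)} .
\end{equation}
Insert this into \eqref{eq:final}, with $R^2\le T<2R^2$.

For part~(b), if $4$ is not admissible, then $K\ge c$ and $R\le C$, so
Lemma~\ref{lem:density} suffices. Otherwise let $T\ge2$ be the largest dyadic
integer such that $T\le2R^2$ and $2T$ is admissible. Since $R^2\le1/K$, we have
$R^2\le CT$. Put
\[
 G=\sup_x\bigl(H_T(x)-H_1(x)\bigr),
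\]
which is finite by \eqref{eq:apriori}. By \eqref{eq:subadd}, the entropy from
any starting point increases by at most $G$ in any $T-1$ consecutive steps.
Hence $H_{3T}(x)-H_T(x)\le4G$ for all $x$. Applying
Proposition~\ref{prop:recursion} at every starting point gives
\[
 G\le\log(v^*/v_*)+C\log(2T)+G/2 .
\]
Now \eqref{eq:final} proves part~(b).
\end{proof}

\section{Cocompact actions}\label{sec:groups}

Suppose that a group acts properly discontinuously by isometries preserving
$\pi$. The balls $B(\gamma o,1)$ then have equal measure and bounded overlap.
Hence the number of $\gamma$ with $d(o,\gamma o)\le R$ is $O(V(o,R+1))$. This is
Milnor's argument \cite{Milnor}. In the setting of Theorem~\ref{thm:main}(a), it
shows that every finitely generated subgroup has polynomial growth. By Gromov's
theorem \cite{Gromov}, such a subgroup is virtually nilpotent. To prove
Theorem~\ref{thm:abelian}, we must exclude the nonabelian nilpotent groups.

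\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
In this proof constants may depend on the space and the action. Cocompactness
gives $v^*<\infty$, and $\Gamma$ is finitely generated by the
\v Svarc--Milnor lemma. Passing to a subgroup of finite index, we may assume
that $\Gamma$ is nilpotent and torsion-free, so that it acts freely. Suppose
that it is not abelian.

By Malcev's theorem \cite[Chapter~II]{Raghunathan}, $\Gamma$ is a lattice in a
simply connected nilpotent Lie group, with nonabelian Lie algebra
$\mathfrak g$. Factor out a hyperplane of $[\mathfrak g,\mathfrak g]$ containing
$[\mathfrak g,[\mathfrak g,\mathfrak g]]$. This gives a homomorphism
$\gamma\mapsto\bar\gamma=(u_\gamma,w_\gamma)$ into a group
\[
 \mathbb H=\R^q\times\R,\qquad
 (u,w)(u',w')=\bigl(u+u',\,w+w'+\tfrac12\omega(u,u')\bigr),
\]
where $\omega\ne0$ is an alternating form and the vectors $u_\gamma$ span
$\R^q$. Fix a bounded Borel fundamental domain $F\ni o$, and put
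$\Phi(\gamma x)=\bar\gamma$ for $x\in F$. Write
$\Phi(x)^{-1}\Phi(y)=(u_{xy},w_{xy})$. This takes finitely many values on pairs
with $d(x,y)\le2$. Multiplying along a geodesic chain gives
\begin{equation}\label{eq:box}
 |u_{xy}|\le C(1+d(x,y)),\qquad |w_{xy}|\le C(1+d(x,y))^2 .
\end{equation}

\emph{Step 1: a function preserved by the walk.}
For a linear form $\xi$ on $\R^q$, call $f$ \emph{$\xi$-equivariant} if
$f(\gamma x)=f(x)+\xi(u_\gamma)$ for all $\gamma,x$. For large $L$, the function
$x\mapsto\sup_y(\xi(u_{oy})-Ld(x,y))$ is a Lipschitz example. Let $\|\xi\|_*$ be
the least Lipschitz constant of a $\xi$-equivariant function. It is attained by
the Arzel\`a--Ascoli theorem, and it defines a norm. Let $\|\cdot\|$ be the dual
norm on $\R^q$. If $f$ is $1$-Lipschitz and $\xi$-equivariant, then
\begin{equation}\label{eq:linear}
 |f(y)-f(x)-\xi(u_{xy})|\le\operatorname{diam}F .
\end{equation}
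Taking the supremum over $\|\xi\|_*\le1$ gives $\|u_{xy}\|\le d(x,y)+C$.

The exposed points of the unit ball of $\|\cdot\|$ span $\R^q$. Choose one, say
$\mathbf e$, with $\omega(\mathbf e,\cdot)\ne0$. Choose $\xi$ with $\|\xi\|_*=1$
such that $\mathbf e$ is the only point of the unit ball where $\xi=1$. The
$1$-Lipschitz $\xi$-equivariant functions vanishing at $o$ form a nonempty
compact convex set. It is preserved by the continuous map $f\mapsto Qf-Qf(o)$.
By Schauder's theorem, it contains a function $f$ for which $Qf-f$ is constant.

Call a pair $(x,y)$ \emph{tight} if $f(y)-f(x)=d(x,y)$. If $(x,y)$ is tight and
$(U,Y)$ is an optimal coupling of $Q^t_x,Q^t_y$, then
\[
 \E[f(Y)-f(U)]=d(x,y)\ge\E\,d(U,Y).
\]
Hence $(U,Y)$ is almost surely tight.

\emph{Step 2: long tight pairs.}
For every $R\ge1$ there is a tight pair at distance in $[R,R+1]$. Otherwise, by
cocompactness, there is a $\delta\in(0,1)$ such that
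$f(y)-f(x)\le(1-\delta)d(x,y)$ for all pairs at these distances. Subdividing
geodesic chains gives $f(y)-f(x)\le(1-\delta)d(x,y)+R$ for all pairs. Then
$\sup_y(f(y)-(1-\delta)d(\cdot,y))$ is finite, $\xi$-equivariant, and
$(1-\delta)$-Lipschitz. This contradicts $\|\xi\|_*=1$.

Uniformly over tight pairs with $\ell=d(x,y)\to\infty$, we have
\begin{equation}\label{eq:straight}
 u_{xy}=\ell\,\mathbf e+o(\ell),\qquad w_{xy}=o(\ell^2).
\end{equation}
The first relation follows from $\xi(u_{xy})\ge\ell-C$,
$\|u_{xy}\|\le\ell+C$, and the choice of $\xi$. For the second, fix $J$ and cut a
geodesic chain into $J$ tight pairs of length $\ell/J+O(1)$. Apply the first
relation and \eqref{eq:box} to each of them. Since
$\omega(\mathbf e,\mathbf e)=0$, the group law gives
$|w_{xy}|\le C\ell^2/J+o(\ell^2)$, and $J$ is arbitrary.

\emph{Step 3: a scaling limit.}
By \eqref{eq:S} and \eqref{eq:logentropy}, $S_T(o)=O(\log T)$. Hence
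$m_t(o)^2\le Ct$ for infinitely many dyadic $t$. For these $t$, put $R=\sqrt t$,
and let $\Phi_R$ be $\Phi$ followed by the automorphism
$(u,w)\mapsto(u/R,w/R^2)$. By \eqref{eq:box}, along a subsequence the image of
$Q^t_o$ under $\Phi_R$ converges weakly to a probability measure $\mu$ on
$\mathbb H$. By \eqref{eq:lip} and \eqref{eq:box}, the limit is unchanged if $o$
is replaced by arbitrary points of $F$.

Choose a tight pair $(x,y)$ with $x\in F$ and $R\le d(x,y)\le R+1$. Let $(U,Y)$
be an optimal coupling of $Q^t_x,Q^t_y$. By \eqref{eq:straight},
$\Phi_R(y)\to(\mathbf e,0)$. Along a further subsequence,
$(\Phi_R(U),\Phi_R(Y))$ therefore converges in law to a pair $(g,g')$, where $g$
has law $\mu$ and $g'$ has the law of $(\mathbf e,0)g$. The pair $(U,Y)$ is tight
and has mean distance at most $R+1$. Thus \eqref{eq:box} and
\eqref{eq:straight} give $g^{-1}g'\in\R\mathbf e\times\{0\}$ almost surely.

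Define two functions on $\mathbb H$ by
\[
 A(u,w)=\omega(\mathbf e,u),\qquad
 B(u,w)=w+\tfrac12\xi(u)\,\omega(\mathbf e,u).
\]
Both are invariant under right multiplication by $\R\mathbf e\times\{0\}$. Left
multiplication by $(\mathbf e,0)$ sends $(A,B)$ to $(A,B+A)$. The law of $(A,B)$
under $\mu$ is therefore invariant under this shear. As it is a probability
measure, $A=0$ almost surely.

Finally, choose $\gamma\in\Gamma$ with $a=\omega(\mathbf e,u_\gamma)\ne0$, and
put $o_R=\gamma^{\lfloor\eta R\rfloor}o$. For a small fixed $\eta>0$ and large
$R$, Lemma~\ref{lem:TV} gives $\|Q^t_o-Q^t_{o_R}\|_{\TV}\le1/2$. However,
$A\circ\Phi_R$ converges in probability to $0$ under $Q^t_o$, and to
$\eta a\ne0$ under $Q^t_{o_R}$. This is a contradiction.
\end{proof}

\section{Applications and open directions}\label{sec:applications}

We first check that ball walks are regular. Let $\mathfrak m$ be a Radon measure
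of full support on a proper geodesic space, and rescale so that the walk uses
balls of radius $4$. Put $w(x)=\mathfrak m(B(x,4))$. The walk has density
\[
 p(x,y)=\frac{\mathbf 1_{\{d(x,y)\le4\}}}{w(x)w(y)}
 \qquad\text{with respect to }\pi=w\,\mathfrak m .
\]
Suppose that $\mathfrak m(B(x,8))\le C_0\,\mathfrak m(B(x,1))$ for all $x$. Then
$v(x)$ is comparable to $w(x)w(y)$ whenever $d(x,y)\le4$, so the walk is
$\Lambda(C_0)$-regular. If $w$ is bounded above, then $v^*<\infty$. If $w$ is
also bounded away from zero, then $\pi$ and $\mathfrak m$ are comparable, and
Theorem~\ref{thm:main}(a) gives polynomial growth for $\mathfrak m$. This answers
Problem~\ref{prob:L} for Ollivier's ball walk.

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
For the ball walk, the Bishop--Gromov inequality supplies the constant
$C_0(n,b\tau)$ and the upper bound on $w$. For the heat kernel, rescale to
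$\tau=1$ and take $\pi=\vol$. The kernel has total mass one. The Li--Yau
estimates \cite{LiYau} and the Bishop--Gromov inequality give
\[
 \frac{e^{-Cd(x,y)^2}}{Cv(x)}\le p(x,y)\le\frac{Ce^{-d(x,y)^2/C}}{v(x)},
 \qquad V(x,r)\le e^{Cr}v(x),\qquad v^*\le C,
\]
with $C=C(n,b\tau)$. Thus both standard walks are $\Lambda(n,b\tau)$-regular,
on $M$ and on its universal cover. Part~(a) follows from
Theorem~\ref{thm:main}(a). Part~(b) follows from the first paragraph of
Section~\ref{sec:groups} and Theorem~\ref{thm:abelian}.

For part~(c) we use a theorem of Breuillard, Green, and Tao \cite{BGT}. For each
$N'$ there is a $j_0$ such that a group is virtually nilpotent if it has a
finite symmetric generating set $S\ni1$ with $|S^j|\le j^{N'}|S|$ for some
$j\ge j_0$.

Rescale as above, and assume $D\ge1$. On the universal cover,
Lemma~\ref{lem:density} gives $v^*/v_*\le\Lambda^{D+1}$. The set
$S=\{\gamma:d(o,\gamma o)\le3D\}$ generates $\pi_1(M)$. For a fundamental domain
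$F\subseteq B(o,D)$, we have $|S|\pi(F)\ge v(o)$ and
$|S^j|\pi(F)\le V(o,4Dj)$. By Theorem~\ref{thm:main}(b),
\[
 |S^j|\le(8D\Lambda^{D+1}j)^N|S|\qquad\text{if }4Dj\le\eps^{-1/2}.
\]
Choose $j\ge j_0(N+1)$ with $j\ge(8D\Lambda^{D+1})^N$, and put
$\eps=(4Dj)^{-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
We may assume that $G$ has an edge. The vertex set is proper and $1$-geodesic.
Let $\pi$ be the degree measure, and let $P$ be the $\lceil4/a\rceil$-th power of
the lazy walk. Then $P$ has nonnegative curvature and is
$\Lambda(\Delta,a,\alpha)$-regular. Also $1\le v\le C(\Delta,a)$. Apply
Theorem~\ref{thm:main}(a) and enlarge $N$.
\end{proof}

Table~\ref{tab:growth} lists the growth bounds under nonnegative coarse Ricci
curvature.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Space & Growth exponent & Reference\\
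\hline
Transitive graphs, unit edge lengths & $O(\Delta^3)$ & \cite{BHM}\\
\hline
Graphs, unit edge lengths & $O(\Delta)$, then $\lfloor\Delta/2\rfloor$
 & \cite{BCH,DLZ}, \cite{Zhao}\\
\hline
Graphs, edge lengths in $[a,1]$ & $N(\Delta,a,\alpha)$
 & Corollary~\ref{cor:graph}\\
\hline
Manifolds with $\Ric\ge-b$, heat kernel at time $\tau$ & $N(n,b\tau)$
 & Corollary~\ref{cor:manifold}\\
\hline
$1$-geodesic spaces, $\Lambda$-regular walk, $v^*<\infty$ & $N(\Lambda)$
 & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Polynomial growth under nonnegative coarse Ricci curvature.}
\label{tab:growth}
\end{table}

The exponent $N(\Lambda)$ produced by our argument is far from optimal. For unit
edge lengths, the counting arguments give much better values. We do not know
whether the exponent in Corollary~\ref{cor:manifold}(a) can be taken to be the
dimension $n$.

\begin{remark}
Theorem~\ref{thm:main} is an absolute volume bound, like Bishop's inequality. It
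does not assert monotonicity of volume ratios or a uniform doubling constant.
By Lemma~\ref{lem:onescale}, uniform doubling at radii at least $1$ would follow
from a pointwise diffusive bound $m_t(z)\le C\sqrt t$. Our estimates give this
bound only on average over dyadic scales.
\end{remark}

\end{document}
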